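\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HD}{\mathscr H}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LEP}{\mathrm{LEP}}
\newcommand{\VAR}{\mathrm{VAR}}
\newcommand{\Ree}{\operatorname{Re}}
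\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Radial variation, cotype, and local embedding]
{Radial Variation, Cotype, and the Local Embedding Problem for Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy spaces of Dirichlet series, local embedding, radial variation, cotype, Schatten classes}
\subjclass[2020]{Primary 30B50; Secondary 30H10, 46B07, 46L52}

\begin{document}

\begin{abstract}
We strengthen the local embedding theorem for Hardy spaces of Dirichlet
series and find its threshold for coefficients in an arbitrary Banach
space $X$. Let $q_X$ be the infimum of the cotypes of $X$. We prove that
\[
 \sup_{\tau\in\R}\int_\tau^{\tau+1}
 \Big(\int_{1/2}^\infty\|f'(\sigma+it)\|\dd\sigma\Big)^p\dd t
 \le C\|f\|_{\HD^p(X)}^p
\]
holds for all $X$-valued Dirichlet polynomials if and only if $p>q_X$.
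For scalar coefficients this improves the known embedding at every
$p>2$. The embedding itself holds for $p>q_X$ and fails for $p<q_X$.
At $p=2$ it characterizes Hilbert spaces up to isomorphism. At
$p=q_X>2$ it holds for the Schatten class $S_p$ and fails for
$\ell^2(\ell^p)$.

The proof combines a decay estimate, obtained from cotype and the
three-circles theorem, with a Carleson inequality for geometric means
over thin families of dyadic intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Vector-valued Dirichlet series and the local embedding problem}

Let $X\ne\{0\}$ be a complex Banach space, and let $f(s)=\sum_n a_nn^{-s}$
be a Dirichlet polynomial with coefficients in $X$. Writing a variable
$z_r$ in place of $r^{-s}$ for each prime $r$ turns $f$ into a polynomial
$F$, its Bohr lift. For $0<p<\infty$ put
\[
 \|f\|_{\HD^p(X)}=\|F\|_{L^p(\T^\infty;X)},
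\]
and let $\HD^p(X)$ be the corresponding completion. We say that
$\LEP_p(X)$ holds if there is a constant $C$ such that, for all $f$,
\begin{equation}\label{eq:LEP}
 \sup_{\tau\in\R}\int_\tau^{\tau+1}\|f(\tfrac12+it)\|^p\dd t
 \le C\|f\|_{\HD^p(X)}^p .
\end{equation}

For $X=\C$ the range of exponents is now known. Hedenmalm, Lindqvist,
and Seip \cite{HLS} proved \eqref{eq:LEP} for $p=2$, and powers of $f$
give the even integers. The question for other $p$ goes back to Bayart
\cite{Bayart} and to Saksman and Seip \cite{SS}. Harper's moment
estimates \cite{Harper} disprove it for $p<2$. Chen, Fang, Guo, Hou,
Shao, and Zhou \cite{CFG} proved it for all $p>2$. Andersson and Brevig
\cite{AB} then gave a short proof, valid for $p\ge2$, with an absolute
constant.

Two questions remain after these results. The first is whether the
$L^p$-norm on the left of \eqref{eq:LEP} can be replaced by a stronger
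norm with the same scaling. The second is for which $X$ the inequality
holds. Fubini's theorem extends the scalar result to subspaces of $L^p$,
but this covers neither $\ell^1$ nor the Schatten classes $S_u$,
$u\ne2$. The proof in \cite{CFG} uses Hilbert transforms and martingale
square functions, which are unavailable in general Banach spaces. The
proof in \cite{AB} uses the scalar identity
$\Delta|f|^p=p^2|f|^{p-2}|f'|^2$.

\subsection{Main theorems and interpretation}

The space $X$ has cotype $q\in[2,\infty)$ if
\[
 \Big(\sum_i\|x_i\|^q\Big)^{1/q}\le C\,\E\Big\|\sum_i\varepsilon_ix_i\Big\|
\]
for all finite families in $X$, where the $\varepsilon_i$ are independent
random signs. Let $q_X\in[2,\infty]$ be the infimum of such $q$. This
index is known to govern Bohr's strip and coefficient estimates for
vector-valued Dirichlet series \cite{DGMP,CMS}. Define the radial variation
\[
 Vf(t)=\int_{1/2}^\infty\|f'(\sigma+it)\|\dd\sigma .
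\]
We say that $\VAR_p(X)$ holds if \eqref{eq:LEP} is true with $Vf(t)$ in
place of $\|f(\frac12+it)\|$. Since $\|f(\frac12+it)\|\le\|a_1\|+Vf(t)$
and $\|a_1\|\le\|f\|_{\HD^p(X)}$, the property $\VAR_p(X)$ implies
$\LEP_p(X)$.

\begin{theorem}\label{thm:main}
Let $X\ne\{0\}$ be a complex Banach space and let $0<p<\infty$. Then
\[
 \VAR_p(X)\quad\Longleftrightarrow\quad p>q_X .
\]
The property $\LEP_p(X)$ holds for $p>q_X$ and fails for $p<q_X$.
\end{theorem}

Since $q_\C=2$, this contains the main theorem of \cite{CFG}, which our
proof does not use. Even for scalars and even $p$, the variation estimate
is not a formal consequence of \eqref{eq:LEP}: a bounded analytic
function can have infinite radial variation almost everywhere
\cite{Rudin}. Theorem~\ref{thm:osc} gives more. The oscillations of $f$
at the dyadic distances from the critical line can be summed in
$\ell^\kappa$ for every $\kappa>0$. This is a local Triebel--Lizorkin
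estimate of type $F^0_{p,\kappa}$, whereas the scalar inequality
\eqref{eq:LEP} corresponds to $\kappa=2$.

Theorem~\ref{thm:main} leaves one exponent open for $\LEP_p(X)$, and it
suggests that the exact condition might be cotype $p$. The next theorem
shows that this is false for every $p\ge2$.

\begin{theorem}\label{thm:critical}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\LEP_2(X)$ holds if and only if $X$ is isomorphic to a Hilbert space.
\item If $2<p<\infty$ and $1\le u<p$, then $\LEP_p(\ell^u(\ell^p))$
fails, although this space has cotype $p$.
\item If $2<p<\infty$, then $\LEP_p(S_p)$ holds.
\end{enumerate}
\end{theorem}

Part (c) says that the scalar theorem remains true for matrix
coefficients, with $\tr|f|^p$ in place of $|f|^p$ and a constant
independent of the size of the matrices. The two theorems decide
\eqref{eq:LEP} for all Lebesgue spaces and Schatten classes; see
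Corollary~\ref{cor:classical}. We do not characterize all spaces with
$\LEP_p(X)$ at $p=q_X>2$, and we do not study best constants.

\subsection{Proof structure and main ideas}

To a dyadic interval $I$ we associate the primes with $\log r\le1/|I|$.
Their phases $r^{-it}$ change little as $t$ runs over $I$. Fix a cotype
$q$ of $X$ and exponents $q<u<p$. Let $A_I$ be the $L^u$-norm of $F$ in
the remaining variables, with these primes frozen near $\frac12+iI$.

\medskip
\noindent\emph{(1) Decay below the scale of $I$.}
We expand $f'$ by the chain rule, keep the factors $r^{-s}$ fixed while
estimating the partial derivatives pointwise, and apply a sampling
inequality for primes. This device is due to Andersson and Brevig
\cite{AB}. We use it twice, with the exponents $q$ and $u$, after
multiplying the prime variables by a complex number $a$. The first bound
is better for $|a|<1$ and the second for $|a|>1$. The three-circles
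theorem then gains a power at $a=1$: the mean oscillation of $f$ over $I$
at distance $\sigma$ from the critical line is $O((\sigma/|I|)^\delta A_I)$.

\medskip
\noindent\emph{(2) Reduction to a thin family.}
As in the usual stopping-time proofs of sparse bounds, we pair $Vf$ with
a function $g$ and select intervals by the averages of $g$. The gain in
(1) lets us require these averages to grow like a power of the scale.
The selected intervals then form a tree of dimension less than one.

\medskip
\noindent\emph{(3) Summation over the thin family.}
Subharmonicity bounds $A_I^p$ by the geometric mean of one Doob maximal
function against a Poisson measure on $\T^\infty$. For a thin family we
construct a partition of unity that separates these measures in a
logarithmic sense. Jensen's inequality then sums the geometric means.
This step uses no geometry of $X$.

\medskip
\noindent\textbf{Why $q_X$ is the threshold.}
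The squared moduli of normalized Euler products, summed over a dyadic
grid, have mean comparable to one but tend to zero in probability. This
is the phenomenon behind \cite{Harper}. Placing the $2/q$-th powers of
these products in different coordinates of $\ell^q$ moves the obstruction
from the exponent $2$ to the exponent $q$. The Maurey--Pisier theorem
transfers it to $X$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:decay}
and~\ref{sec:thin} carry out steps (1) and (3), and
Section~\ref{sec:test} prepares the counterexamples.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:critical} in Section~\ref{sec:critical}.
Section~\ref{sec:consequences} gives two consequences.

\section{Preliminaries and the dyadic model}\label{sec:prelim}

The letter $r$ is reserved for primes. The point $\chi=(\chi_r)$ is Haar
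distributed on $\T^\infty$, and $\|F\|_u=(\E\|F(\chi)\|^u)^{1/u}$. We put
$z(s)=(r^{-s})_r$, so that $f(s)=F(z(s))$, and
$\ip zc=\sum_rz_r\overline{c_r}$. Implied constants may depend on $X$ and
on the exponents, but not on $f$, the intervals, or the scales.

Vertical translations preserve the norm, so in \eqref{eq:LEP} and its
variation form it suffices to integrate over $I_0=[0,1/16)$. By Taylor
expansion and Fatou's lemma, both inequalities extend from polynomials to
entire functions $F$ of finitely many variables.

\subsection{Poisson measures}

For $z\in\ell^2$ with all $|z_r|<1$, let $K(z)=\prod_r(1-|z_r|^2)^{-1}$.
If $z$ is finitely supported, put
\[
 P_z(\chi)=\prod_r\frac{1-|z_r|^2}{|1-\overline{z_r}\chi_r|^2},
 \qquad \E_zU=\E(UP_z).
\]

\begin{lemma}[Geometric means]\label{lem:jensen}
Let $z$ be finitely supported, let $G$ be a polynomial with values in a
Banach space, and let $U\ge0$ and $\phi>0$ be continuous on $\T^\infty$. Then
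\begin{align}
 \log\|G(z)\|&\le\E_z\log\|G\|,\label{eq:subh}\\
 \exp(\E_z\log U)&\le K(z)\exp(\E_z\log\phi^{-1})\,\E(U\phi).\label{eq:jensen}
\end{align}
\end{lemma}

\begin{proof}
The function $\log\|G\|$ is subharmonic in each variable, which gives
\eqref{eq:subh}. Since $\log|1-\overline{z_r}\chi_r|$ is harmonic in
$\chi_r$, we have $\E_z\log P_z=\log K(z)$. Thus \eqref{eq:jensen} is
Jensen's inequality for $U\phi/P_z$ under $\E_z$.
\end{proof}

Taking $U=\|G\|^u$ and $\phi=1$ gives the Cole--Gamelin bound \cite{CG}
\begin{equation}\label{eq:point}
 \|G(z)\|^u\le K(z)\|G\|_u^u,\qquad 0<u<\infty .
\end{equation}
Here finite support is not needed, because $G$ involves finitely many variables.

\subsection{Dyadic intervals and prime sums}

We use Mertens' estimates $\sum_{\log r\le x}1/r=\log x+c+o(1)$ and
$\sum_{\log r\le x}(\log r)/r=O(x)$. Summing over dyadic ranges of
$\log r$ gives, for $0<\sigma\le2\ell\le1$,
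\begin{equation}\label{eq:mertens}
 \sum_r\frac{\sqrt{\sigma\log r}}{r^{1+\sigma}}\lesssim1,\qquad
 \sum_{\log r>1/\ell}\frac1{r^{1+2\sigma}}\le\log\frac{2\ell}\sigma+O(1).
\end{equation}

For $j\ge4$ let $\D_j$ be the set of dyadic subintervals of $I_0$ of
length $2^{-j}$, and let $\D=\bigcup_j\D_j$. For $I\in\D$ let $t_I$ be
its center, $3I$ its concentric triple, and $B_I$ the closed disc with
center $\frac12+it_I$ and radius $4|I|$. A prime is \emph{small for $I$}
if $\log r\le1/|I|$, and \emph{large} otherwise. For $s\in B_I$, let
$z^I(s)$ be $z(s)$ with the large coordinates replaced by zero. We call
these points \emph{attached to $I$}. Their coordinates satisfy
$|z_r|\le\min(2^{-1/4},e^4r^{-1/2})$. Put
\[
 v_I=z^I(\tfrac12+it_I),\qquad d(I,J)=|I|+|J|+|t_I-t_J| .
\]

\begin{lemma}[Correlations]\label{lem:corr}
If $z$ is attached to $I$ and $z'$ to $J$, then
\begin{equation}\label{eq:corr}
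 \Ree\ip z{z'}=-\log d(I,J)+O(1),\qquad K(z)\asymp1/|I| .
\end{equation}
If $z$ is zero or attached to an interval, and $c$ is finitely supported
with $|c_r|\le2r^{-1/2}$, then
\begin{equation}\label{eq:mgf}
 \E_z\exp(2\Ree\ip\chi c)\asymp\exp\big(\|c\|_{\ell^2}^2+2\Ree\ip zc\big).
\end{equation}
\end{lemma}

\begin{proof}
On the small primes, $|z_r-(v_I)_r|\lesssim r^{-1/2}|I|\log r$. Hence
replacing $z,z'$ by $v_I,v_J$ changes the inner product by $O(1)$. With
$\ell=\max(|I|,|J|)$ and $t=t_I-t_J$, Mertens' estimates give
\[
 \ip{v_I}{v_J}=\sum_{\log r\le1/\ell}r^{-1-it}
 =\sum_rr^{-1-\ell-it}+O(1)=\log\zeta(1+\ell+it)+O(1).
\]
The first assertion follows because $(s-1)\zeta(s)$ is analytic and
zero-free for $|s-1|\le1$. The second follows from
$\log K(z)=\ip zz+O(1)$. For \eqref{eq:mgf}, the factor contributed by
the prime $r$ is bounded above and below, and equals
\[
 1+2\Ree(z_r\overline{c_r})+|c_r|^2+\Ree\big((z_r\overline{c_r})^2\big)+O(|c_r|^3).
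\]
Its logarithm is $2\Ree(z_r\overline{c_r})+|c_r|^2+O(r^{-3/2})$.
\end{proof}

We shall use the following first-order versions of normalized Euler products:
\begin{equation}\label{eq:weights}
 e_I(z)=|I|\exp\ip z{v_I},\qquad w_I=|e_I(\chi)|^2,\qquad W_j=\sum_{I\in\D_j}w_I .
\end{equation}
Lemma~\ref{lem:corr} gives
\begin{equation}\label{eq:normal}
 \E w_I\asymp|I|,\qquad \E W_j\asymp1,\qquad |e_I(z(s))|\asymp1\quad(s\in B_I).
\end{equation}

\subsection{The chain rule and prime sampling}

For $0<\sigma\le1/8$ define
\[
 \gamma_r=\gamma_r(\sigma)=\sqrt{\sigma\log r}\;r^{-\sigma/2},\qquad
 \rho_r=\rho_r(\sigma)=1-\tfrac1{10}\big(1-e^{-\sqrt{\sigma\log r}}\big).
\]
Since $xe^{-x^2/2}\lesssim e^{-x/\sqrt2}-e^{-x}$ for $x>0$, we have
\begin{equation}\label{eq:rho}
 \tfrac9{10}\le\rho_r<1,\qquad \rho_r^{-2}\le1+\sqrt{\sigma\log r},\qquad
 \gamma_r\lesssim\rho_r(\sigma/2)-\rho_r(\sigma)\le1-\rho_r .
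\end{equation}
Products of sequences are taken coordinatewise. For $s=\frac12+\sigma+it$ put
\begin{equation}\label{eq:G}
 G_s(z)=-\sum_r\gamma_rr^{-1/2-it}\cdot\gamma_r(\partial_rF)(\rho z),
 \qquad y(s)=(r^{-s}/\rho_r)_r .
\end{equation}
The chain rule then reads
\begin{equation}\label{eq:chain}
 \sigma f'(s)=G_s(y(s)).
\end{equation}
Variants of the next lemma appear in \cite{Olsen,CFG,AB}.

\begin{lemma}[Prime sampling]\label{lem:sampling}
If the points $t_m$ are $\sigma$-separated and lie in an interval of
length $1/4$, then the matrix $(\gamma_rr^{-1/2-it_m})_{m,r}$ has norm
$O(1)$ on $\ell^2$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the von Mangoldt function. Since
$-\zeta'(s)/\zeta(s)=(s-1)^{-1}+O(1)$ for $|s-1|\le1$,
\begin{align*}
 \sum_r\frac{\gamma_r^2}r\Big|\sum_mc_mr^{it_m}\Big|^2
 &\le\sigma\sum_n\frac{\Lambda(n)}{n^{1+\sigma}}\Big|\sum_mc_mn^{it_m}\Big|^2\\
 &=\int_0^\infty e^{-x}\Big|\sum_mc_me^{ixt_m/\sigma}\Big|^2\dd x
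 +O(\sigma\|c\|_{\ell^1}^2).
\end{align*}
The frequencies $t_m/\sigma$ are $1$-separated. By the mean value theorem
of \cite{MV}, the squared sum has integral $O(\|c\|_{\ell^2}^2)$ over each
unit interval. The error is also $O(\|c\|_{\ell^2}^2)$, because there are
at most $1/\sigma$ points.
\end{proof}

\subsection{Random sums in Banach spaces}

The letters $\eta$ and $\xi$ denote families of independent Steinhaus
variables and standard complex Gaussian variables. We use the
Kahane--Khintchine inequalities, the contraction principle, and the
following facts; see \cite[Chapters~11, 12, and~14]{DJT}.
\begin{enumerate}[label=(R\arabic*)]
\item Steinhaus and Rademacher sums have comparable moments, and these
are dominated by the moments of the Gaussian sum. If $q_X<\infty$, all
three are comparable.
\item For every scalar matrix $T$,
$\E\|\sum_m\xi_m\sum_kT_{mk}x_k\|^2\le\|T\|^2\,\E\|\sum_k\xi_kx_k\|^2$.
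\item (Maurey--Pisier \cite{MP}.) If $X$ is infinite-dimensional, then
for each $n$ there are $x_1,\dots,x_n\in X$ with
$\|c\|_{\ell^{q_X}}\le\|\sum c_ix_i\|\le2\|c\|_{\ell^{q_X}}$ for all
$c\in\R^n$.
\item (Kwapie\'n \cite{Kw}.) If $\E\|\sum\eta_ix_i\|^2\asymp\sum\|x_i\|^2$
for all finite families, that is, if $X$ has type $2$ and cotype $2$,
then $X$ is isomorphic to a Hilbert space.
\end{enumerate}

\section{Decay of oscillations below a fixed scale}\label{sec:decay}

In this section a gap between two exponents is converted into a power of the scale.

\begin{lemma}[Two radii]\label{lem:radii}
Let $2\le q<u<\infty$. There is $\delta=\delta(q,u)\in(0,1/4)$ with the
following property. Let $R\ge1$, and let $H$ be a polynomial in one
variable with values in a Banach space. If
\[
 \|H(a)\|\le AR^{(|a|^2-1)/b}\qquad\text{for }|a|\le2\text{ and }b\in\{q,u\},
\]
then $\|H(1)\|\le AR^{-\delta}$.
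\end{lemma}

\begin{proof}
Put $u_0=\min(u,2q)$ and $a_0=(u_0/q)^{1/4}$. On $|a|=1/a_0$ use $b=q$.
On $|a|=a_0$ use $b=u$, which implies the same bound with $u_0$. The two
exponents of $R$ are $(qu_0)^{-1/2}-1/q$ and $(qu_0)^{-1/2}-1/u_0$.
Hadamard's three-circles theorem gives the claim with
$\delta=\frac12(q^{-1/2}-u_0^{-1/2})^2$.
\end{proof}

Let $I\in\D$, $0<\sigma\le2|I|$, $R=2|I|/\sigma$, and
$\Ree s=\frac12+\sigma$. By \eqref{eq:mertens} and \eqref{eq:rho}, the
sum of $|y_r(s)|^2$ over the large primes is at most $\log R+O(1)$. These
primes exceed $e^{16}$. Hence \eqref{eq:point} gives
\begin{equation}\label{eq:twist}
 \|G(ay(s))\|^b\lesssim R^{|a|^2}\|G\|_b^b,\qquad |a|\le2,
\end{equation}
for every polynomial $G$ that involves only primes large for $I$.

For $\omega\in B_I$, let $F^\omega$ be the polynomial in the large
variables obtained from $F$ by substituting $z_r=r^{-\omega}$ at the
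small primes. Given $u$, define
\begin{equation}\label{eq:AI}
 A_I=\max_{\omega\in B_I}\|F^\omega\|_u .
\end{equation}

\begin{proposition}[Local decay]\label{prop:decay}
Let $X$ have cotype $q$, let $q<u<\infty$, and let $\delta=\delta(q,u)$.
For $I\in\D$ and $0<\sigma\le2|I|$,
\[
 \frac1{|I|}\int_{3I}\sigma\|f'(\tfrac12+\sigma+it)\|\dd t
 \lesssim\Big(\frac\sigma{|I|}\Big)^\delta A_I .
\]
\end{proposition}

\begin{proof}
Suppose first that $F$ involves only large primes, so that
$A_I=\|F\|_u$. Let $t_m$ be the points of a translate of $\sigma\mathbb Z$
that lie in $3I$. There are at most $3R$ of them. Put
$s_m=\frac12+\sigma+it_m$, and let $b\in\{q,u\}$.

Fix $\chi$. We apply cotype $b$, then (R1), (R2), and
Lemma~\ref{lem:sampling}, and finally the contraction principle with
\eqref{eq:rho}. This gives
\[
 \sum_m\|G_{s_m}(\chi)\|^b
 \lesssim\E_\eta\Big\|\sum_r\eta_r(1-\rho_r)(\partial_rF)(\rho\chi)\Big\|^b
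 \le\E_\eta\big\|F\big(\rho\chi+(1-\rho)\eta\big)\big\|^b .
\]
The last step holds because the middle sum is the part of degree one in
$\eta$ of the polynomial on the right, and that part is obtained by
averaging over a common rotation of $\eta$. The variables
$\rho_r\chi_r+(1-\rho_r)\eta_r$ are independent, rotation invariant, and
bounded by one. Since integral means increase with each radius,
\[
 \sum_m\|G_{s_m}\|_b^b\lesssim\|F\|_b^b\le A_I^b .
\]
Consider the $\ell^1(X)$-valued polynomial
$H(a)=R^{-1}(G_{s_m}(ay(s_m)))_m$. H\"older's inequality and
\eqref{eq:twist} give
\[
 \|H(a)\|\lesssim\Big(\frac1R\sum_m\|G_{s_m}(ay(s_m))\|^b\Big)^{1/b}
 \lesssim R^{(|a|^2-1)/b}A_I .
\]
By Lemma~\ref{lem:radii} and \eqref{eq:chain},
$R^{-1}\sum_m\sigma\|f'(s_m)\|\lesssim R^{-\delta}A_I$. Averaging over the
translates of the grid proves the proposition in this case.

For general $F$, put $f^\omega(s)=F^\omega(z(s))$. This function is entire
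in $(\omega,s)$ and equals $f(s)$ when $\omega=s$. The points
$s=\frac12+\sigma+it$, $t\in3I$, lie within $\frac52|I|$ of the center of
$B_I$. Differentiating Cauchy's formula
\[
 f(s)=\frac1{2\pi i}\int_{\partial B_I}\frac{f^\omega(s)}{\omega-s}\dd\omega
\]
shows that $\sigma\|f'(s)\|$ is at most a constant times the mean over
$\omega\in\partial B_I$ of
\[
 \sigma\|(f^\omega)'(s)\|+R^{-1}\|f^\omega(s)\| .
\]
The first term is covered by the case already treated. By
\eqref{eq:point} and \eqref{eq:mertens}, the second is $O(R^{-1+1/u}A_I)$,
and $1-1/u>\delta$.
\end{proof}

\section{A Carleson inequality for thin families}\label{sec:thin}

We next sum geometric means over a family of intervals that branches more
slowly than the full dyadic tree.

\begin{definition}
Let $0<\epsilon<1$. A finite family $\cS\subset\D$ is
\emph{$\epsilon$-thin} if, for all $Q\in\D$ and $m\ge0$,
\[
 \#\{J\in\cS:J\subset Q,\ |J|=2^{-m}|Q|\}\le2^{(1-\epsilon)m}.
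\]
\end{definition}

\begin{proposition}[Thin Carleson inequality]\label{prop:thin}
Let $\cS$ be $\epsilon$-thin, and let $z_I$ be attached to $I$ for each
$I\in\cS$. For every continuous $U\ge0$ on $\T^\infty$,
\[
 \sum_{I\in\cS}|I|\exp(\E_{z_I}\log U)\le C_\epsilon\,\E U .
\]
\end{proposition}

\begin{proof}
Put $\psi_J=|J|^{-\epsilon/2}w_J$ for $J\in\D$, and
$\phi_I=\psi_I/\sum_{J\in\cS}\psi_J$ for $I\in\cS$. Then $\sum_I\phi_I=1$.
By \eqref{eq:jensen} and $K(z_I)\asymp1/|I|$, it suffices to prove
\begin{equation}\label{eq:entropy}
 \E_{z_I}\log\phi_I^{-1}\le C_\epsilon,\qquad I\in\cS .
\end{equation}

Fix $I\in\cS$. For $J\in\cS$ let $Q(J)$ be the smallest $Q\in\D$ such that
$I\subset Q$, $J\subset3Q$, and $|J|\le|Q|$. It exists because $I_0$ has
these properties. For $Q=Q(J)$ we have
\[
 d(I,J)\asymp d(I,Q)\asymp d(J,Q)\asymp|Q| .
\]
Only the lower bound for $d(I,J)$ needs comment. If $Q\ne I$, minimality
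forces either $|J|=|Q|$ or $|t_I-t_J|\ge|Q|/2$.

It follows from \eqref{eq:corr} that
$\|v_J-v_Q\|^2=\log(|Q|/|J|)+O(1)$ and $\Ree\ip{z_I}{v_J-v_Q}=O(1)$.
Therefore \eqref{eq:mgf} gives
$\E_{z_I}(\psi_J/\psi_Q)\asymp(|J|/|Q|)^{1-\epsilon/2}$. For $Q\supset I$
define $Y_Q=\sum_{J\in\cS:\,Q(J)=Q}\psi_J/\psi_Q$. Thinness yields
\[
 \E_{z_I}Y_Q\lesssim\sum_{m\ge0}2^{(1-\epsilon)m}2^{-(1-\epsilon/2)m}\le C_\epsilon .
\]

Next let $\theta=\epsilon/4$ and $L=|Q|/|I|$. By \eqref{eq:corr},
$\|v_Q-v_I\|^2=\log L+O(1)$ and $\Ree\ip{z_I}{v_Q-v_I}=-\log L+O(1)$. Hence
\[
 \E_{z_I}(\psi_Q/\psi_I)^\theta\asymp L^{\theta(2-\epsilon/2)+\theta^2-2\theta}=L^{-\theta^2}.
\]
Since $\phi_I^{-1}=\sum_{Q\supset I}Y_Q\psi_Q/\psi_I$, subadditivity and
the Cauchy--Schwarz inequality give
\[
 \E_{z_I}\phi_I^{-\theta/2}
 \le\sum_{Q\supset I}(\E_{z_I}Y_Q)^{\theta/2}
 \big(\E_{z_I}(\psi_Q/\psi_I)^\theta\big)^{1/2}
 \le C_\epsilon\sum_{m\ge0}2^{-m\theta^2/2}.
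\]
Jensen's inequality now proves \eqref{eq:entropy}.
\end{proof}

\section{Euler weights at criticality}\label{sec:test}

All our counterexamples come from the weights \eqref{eq:weights}. Much
sharper information on such weights is known \cite{Harper,CFG}. The
qualitative statement we need has a short proof by size-biasing, a
standard method for branching random walks \cite{Lyons}.

\begin{lemma}[Vanishing mass]\label{lem:vanish}
As $j\to\infty$, we have $W_j\to0$ in probability and
$\E\max_{I\in\D_j}w_I\to0$.
\end{lemma}

\begin{proof}
Fix $m\ge2$, let $j\ge4m$, and put $k_i=\lfloor ij/m\rfloor$ for
$1\le i\le m$. For $I\in\D_j$ let $I_i\in\D_{k_i}$ contain $I$, and let
$\Prob_I$ be the probability measure with density $w_I/\E w_I$. We claim
that under $\Prob_I$, for any choice of $I=I(j)$,
\begin{equation}\label{eq:clt}
 (j^{-1/2}\log w_{I_i})_{i\le m}\longrightarrow(\sqrt{2\log2}\;\mathsf B_{i/m})_{i\le m}
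\end{equation}
in distribution, where $\mathsf B$ is a standard Brownian motion.

Fix $\lambda\in\R^m$ and put $c=j^{-1/2}\sum_i\lambda_iv_{I_i}$. The
function $a\mapsto\log\E e^{2\Ree(\chi_2\bar a)}-|a|^2$ has gradient
$O(|a|^3)$ on bounded subsets of $\C$. Hence
\[
 \log\int e^{2\Ree\ip\chi c}\dd\Prob_I=\|c\|^2+2\Ree\ip{v_I}c+O(j^{-1/2}).
\]
By \eqref{eq:corr},
\[
 2\Ree\ip{v_I}c=-j^{-1/2}\sum_i\lambda_i\log|I_i|^2+o(1),\qquad
 \|c\|^2\to\log2\sum_{i,i'}\lambda_i\lambda_{i'}\frac{\min(i,i')}m .
\]
So the moment generating functions converge, which proves \eqref{eq:clt}.

Let $\pi_m$ be the probability that a centered Gaussian random walk stays
nonpositive for $m$ steps, so that $\pi_m\to0$. Put $Z=\sum_iW_{k_i}$.
Then $\E Z\lesssim m$ and $Z\ge w_{I_i}$ for all $I$ and $i$. Therefore
\begin{align*}
 \E\min(W_j,1)&\le\Prob(Z>m^2)+\sum_{I\in\D_j}(\E w_I)\,
 \Prob_I(w_{I_i}\le m^2\text{ for all }i\le m),\\
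 \E\max_{I\in\D_j}w_I&\le m^{-2}\E Z+\sum_{I\in\D_j}(\E w_I)\,
 \Prob_I(w_{I_i}\le m^2w_I\text{ for all }i<m).
\end{align*}
By \eqref{eq:clt}, and time reversal in the second line, the upper limits
as $j\to\infty$ are $O(1/m+\pi_{m-1})$. Let $m\to\infty$.
\end{proof}

The next lemma is a form of the Brezis--Lieb lemma \cite{BL}.

\begin{lemma}[Almost disjoint supports]\label{lem:disjoint}
Let $1<p<\infty$ and $M>0$. Let $Z_j\ge0$ tend to zero in probability,
with $\E Z_j^p\le M$. Given $c_1,\dots,c_m>0$, there are $j_1<\dots<j_m$
such that $\E(\sum_ic_iZ_{j_i})^p\le2M\sum_ic_i^p$.
\end{lemma}

\begin{proof}
Let $0\le Y\in L^p$. The variables $(Y+cZ_j)^p-(cZ_j)^p$ lie between $0$
and $pY(Y+cZ_j)^{p-1}$, so they are uniformly integrable by H\"older's
inequality. They tend to $Y^p$ in probability. Thus
$\E(Y+cZ_j)^p\le\E Y^p+2Mc^p$ for large $j$. Now use induction on $m$.
\end{proof}

For $2\le q<\infty$ define the $\ell^q(\D_j)$-valued entire function
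\[
 \Phi_j(z)=\Big(|I|^{2/q}\exp\big(\tfrac2q\ip z{v_I}\big)\Big)_{I\in\D_j},
 \qquad\varphi_j(s)=\Phi_j(z(s)).
\]
Then $\|\Phi_j(\chi)\|^q=W_j$. By \eqref{eq:normal} there is $c_0>0$ such that
\begin{equation}\label{eq:lower}
 \|\varphi_j(\tfrac12+\sigma+it)\|\ge c_0,\qquad t\in I_0,\quad0\le\sigma\le2^{-j}.
\end{equation}
Since $|\ip{z(\frac12+\sigma+it)}{v_I}|\le\log\zeta(1+\sigma)$, we also have
\begin{equation}\label{eq:upper}
 \|\varphi_j(\tfrac12+\sigma+it)\|^q\le2^{-j}\zeta(1+\sigma)^2,\qquad\sigma>0 .
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The estimate above the cotype index}

For $J\in\D$ define the oscillation
\[
 \Omega_J=|J|\sup\big\{\|f'(\tfrac12+\sigma+it)\|:\ |J|/2\le\sigma\le|J|,\ t\in J\big\}.
\]

\begin{theorem}[Summability of oscillations]\label{thm:osc}
If $q_X<p<\infty$ and $\kappa>0$, then
\[
 \Big\|\Big(\sum_{J\in\D}\Omega_J^\kappa\one_J\Big)^{1/\kappa}\Big\|_{L^p(I_0)}
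 \le C_{X,p,\kappa}\|f\|_{\HD^p(X)} .
\]
\end{theorem}

\begin{proof}
We may assume $\kappa\le1$. By monotone convergence we may also restrict
all intervals to $|J|\ge2^{-n}$, provided the constants do not depend on
$n$. Choose $q<u<p$ such that $X$ has cotype $q$, and let
$\delta=\delta(q,u)$.

The mean value inequality on discs of radius $|J|/4$ gives
\[
 |J|\Omega_J\lesssim\int_{|J|/4}^{2|J|}\int_{3J}\|f'(\tfrac12+\sigma+it)\|\dd t\dd\sigma .
\]
Proposition~\ref{prop:decay}, followed by H\"older's inequality, therefore yields
\begin{equation}\label{eq:level}
 \sum_{J\subset I,\ |J|=2^{-m}|I|}|J|\Omega_J^\kappa
 \lesssim2^{-\kappa\delta m}|I|A_I^\kappa,\qquad I\in\D,\ m\ge0 .
\end{equation}

Let $\nu$ be conjugate to $p/\kappa$, and let $g>0$ have norm one in
$L^\nu(I_0)$. Write $\av g_J$ for the mean of $g$ over $J$. By duality it
suffices to show that
$\Sigma:=\sum_J|J|\Omega_J^\kappa\av g_J\lesssim\|F\|_p^\kappa$. Put
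$\epsilon=\kappa\delta/2$, and let $\cS$ consist of the intervals $I$ such that
\begin{equation}\label{eq:record}
 |I|^\epsilon\av g_I\ge|Q|^\epsilon\av g_Q\qquad\text{for every }Q\in\D\text{ with }Q\supset I .
\end{equation}
For any $J$, an interval $I\supset J$ that maximizes $|I|^\epsilon\av g_I$
belongs to $\cS$ and satisfies $\av g_J\le(|I|/|J|)^\epsilon\av g_I$.
Hence \eqref{eq:level} gives
\begin{equation}\label{eq:sparse}
 \Sigma\lesssim\sum_{I\in\cS}|I|\av g_IA_I^\kappa
 \le\Big(\sum_{I\in\cS}|I|\av g_I^\nu\Big)^{1/\nu}
 \Big(\sum_{I\in\cS}|I|A_I^p\Big)^{\kappa/p}.
\end{equation}

By \eqref{eq:record}, the means of $g$ grow by a factor of at least
$2^\epsilon$ at each step of a decreasing chain in $\cS$. Thus
$\sum_{I\in\cS}\av g_I^\nu\one_I\lesssim(Mg)^\nu$, where $M$ is the dyadic
maximal operator. The first factor in \eqref{eq:sparse} is therefore $O(1)$.

If $J\in\cS$, $J\subset Q$, and $|J|=2^{-m}|Q|$, then \eqref{eq:record}
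gives $\int_Jg\ge2^{-(1-\epsilon)m}\int_Qg$. Hence $\cS$ is
$\epsilon$-thin. Define
\[
 U=\max_{j\ge4}\Big(\E\big[\|F\|^u\ \big|\ \chi_r:\log r\le2^j\big]\Big)^{p/u}.
\]
This is a maximum of finitely many continuous functions, and
$\E U\lesssim\|F\|_p^p$ by Doob's inequality, since $p>u$. Let
$z_I=z^I(\omega)$, where $\omega$ attains the maximum in \eqref{eq:AI}.
Regard $F$ as a polynomial in the small variables with values in the
space $L^u(X)$ of the large ones. Then \eqref{eq:subh} gives
$A_I^p\le\exp(\E_{z_I}\log U)$. By Proposition~\ref{prop:thin},
$\sum_{I\in\cS}|I|A_I^p\lesssim\|F\|_p^p$, which bounds the second factor
in \eqref{eq:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the range $p>q_X$]
For $\sigma\ge1/16$ we have
$\|f'(\frac12+\sigma+it)\|\lesssim2^{-\sigma}\|F\|_p$. This follows from
\eqref{eq:point} and Cauchy's estimate when $\sigma\le2$, and from
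$\|a_n\|\le\|F\|_p$ when $\sigma>2$. Consequently
\[
 Vf(t)\le\sum_{J\in\D}\Omega_J\one_J(t)+C\|F\|_p,\qquad t\in I_0 .
\]
Theorem~\ref{thm:osc} with $\kappa=1$ gives $\VAR_p(X)$, and hence $\LEP_p(X)$.
\end{proof}

\subsection{Sharpness of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the range $p\le q_X$]
For each $n$ there are $x_1,\dots,x_n\in X$ such that, for all $c\in\C^n$ and $b>0$,
\[
 \Big(\E\Big\|\sum_i\eta_ic_ix_i\Big\|^b\Big)^{1/b}\asymp_b\|c\|_{\ell^{q_X}} .
\]
If $q_X=2$, take all the $x_i$ equal to one unit vector. If $q_X>2$, then
$X$ is infinite-dimensional, and we use (R3) and (R1).

Given a $\C^n$-valued $f=(f_i)$, apply $\LEP_p(X)$ to $\sum\eta_if_ix_i$
and average over $\eta$. This shows that $\LEP_p(X)$ implies
$\LEP_p(\ell_n^{q_X})$ uniformly in $n$. For $p\ge1$, Jensen's inequality
gives the same implication for $\VAR_p$. Every finite-dimensional space
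embeds with distortion $2$ in some $\ell^\infty_n$. So if $q_X=\infty$,
we may replace $q_X$ here by any finite $q>\max(p,2)$. It remains to
disprove, uniformly in $n$ and for $2\le q<\infty$, the properties
$\LEP_p(\ell_n^q)$ with $p<q$ and $\VAR_q(\ell_n^q)$.

If $p<q$, then $\|\Phi_j\|_p^p=\E W_j^{p/q}\to0$, because $W_j$ is bounded
in $L^1$ and tends to zero in probability. Together with
\eqref{eq:lower}, this disproves the embedding.

For $p=q$, use \eqref{eq:upper} to choose $4\le j_0<j_1<\dots<j_m$ such that
$\|\varphi_{j_i}\|\le c_0/2$ on the line $\Ree s=\frac12+2^{-j_{i-1}}$.
Let $F=(\Phi_{j_1},\dots,\Phi_{j_m})$, with values in the $\ell^q$-sum.
Then $\|F\|_q^q\lesssim m$. For $t\in I_0$, by \eqref{eq:lower}, each of
the $m$ ranges $2^{-j_i}<\Ree s-\frac12<2^{-j_{i-1}}$ contributes at least
$c_0/2$ to $Vf(t)$. The variation estimate would give $m^q\lesssim m$,
which is false for large $m$.
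\end{proof}

\section{The critical exponent}\label{sec:critical}

\subsection{Hilbert spaces and mixed norms}

The two conclusions of Lemma~\ref{lem:vanish} lead to type $2$ and to
cotype $2$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:critical}(a)]
For a Hilbert space, apply the scalar inequality of \cite{HLS} to each
coordinate. Conversely, assume $\LEP_2(X)$, and fix nonzero
$x_1,\dots,x_m\in X$. The constants below do not depend on $m$.

\emph{Type $2$.} Put $\Theta_j=\sum_{I\in\D_j}\eta_Ie_I$. Since
$\E_\eta|\Theta_j(\chi)|^2=W_j$, these functions of $(\eta,\chi)$ are
bounded in $L^2$ and tend to zero in probability. By
Lemma~\ref{lem:disjoint}, there are $j_1<\dots<j_m$ for which
$F=\sum_i\Theta_{j_i}x_i$ satisfies $\E_\eta\|F\|_2^2\lesssim\sum\|x_i\|^2$.
For $t\in I_0$, average out the variables $\eta_I$ with $t\notin I$. By
\eqref{eq:normal} and the contraction principle,
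\[
 \E_\eta\|f(\tfrac12+it)\|^2\gtrsim\E\Big\|\sum_i\eta_ix_i\Big\|^2 .
\]
Applying $\LEP_2(X)$ for each $\eta$ and averaging gives
$\E\|\sum\eta_ix_i\|^2\lesssim\sum\|x_i\|^2$.

\emph{Cotype $2$.} Let $c(I)$, $I\in\D_j$, be independent and uniform on
$\{1,\dots,m\}$. Define
\[
 L_I(z)=\sum_{2^j<\log r\le2^{j+1}}r^{-1/2+it_I}z_r,\qquad
 F=\sum_{I\in\D_j}\eta_Ie_IL_I\,x_{c(I)} .
\]
If $t\in I$, then $|t-t_I|\log r\le1$ in this sum. So
$\Ree L_I(z(\frac12+it))\gtrsim1$ for large $j$. Keeping only the term
with $t\in I$ gives
\[
 \E_{\eta,c}\|f(\tfrac12+it)\|^2\gtrsim\frac1m\sum_i\|x_i\|^2,\qquad t\in I_0 .
\]
For the upper bound, condition on $\eta$, $c$, and the $\chi_r$ with
$\log r\le2^j$. The coefficient matrix of the $L_I$ has norm $O(1)$, by
Lemma~\ref{lem:sampling} with $\sigma=2^{-j}$. Put
$\Gamma_i=\sum_{c(I)=i}w_I$. By (R1) and (R2), the conditional mean of
$\|F\|^2$ is at most a constant times
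\[
 \E_\xi\Big\|\sum_I\xi_Iw_I^{1/2}x_{c(I)}\Big\|^2
 =\E_\xi\Big\|\sum_i\xi_i\Gamma_i^{1/2}x_i\Big\|^2
 \le\big(\max_i\Gamma_i\big)\,\E\Big\|\sum_i\xi_ix_i\Big\|^2 .
\]
As functions of $c$, the $\Gamma_i$ have mean $W_j/m$, and their variances
sum to at most $\sum_Iw_I^2\le W_j\max_Iw_I$. Hence
\[
 \E\max_i\Gamma_i\le\frac{\E W_j}m+(\E W_j)^{1/2}\big(\E\max_Iw_I\big)^{1/2}.
\]
Apply $\LEP_2(X)$ and let $j\to\infty$. Lemma~\ref{lem:vanish} gives
$\sum\|x_i\|^2\lesssim\E\|\sum\xi_ix_i\|^2$. By Theorem~\ref{thm:main},
$q_X=2<\infty$, so (R1) shows that $X$ has cotype $2$. Now apply (R4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(b)]
Take $q=p$, and regard $F=(\Phi_{j_1},\dots,\Phi_{j_m})$ as a function with
values in $\ell^u(\ell^p)$. By Lemmas~\ref{lem:vanish}
and~\ref{lem:disjoint}, the indices can be chosen so that
\[
 \|F\|_p^p\le\E\Big(\sum_iW_{j_i}^{1/p}\Big)^p\lesssim m .
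\]
On the other hand, \eqref{eq:lower} gives
$\|f(\frac12+it)\|^p\ge c_0^pm^{p/u}$ on $I_0$. Since $p/u>1$, the
embedding fails. That $\ell^u(\ell^p)$ has cotype $p$ follows from the
inequalities of Minkowski and Kahane--Khintchine.
\end{proof}

\subsection{Schatten classes}

Fix $2<p<\infty$. There is now no room between $p$ and the cotype.
Instead, we apply Lemma~\ref{lem:radii} with the exponents $2$ and $p$,
using the operator order for the first bound.

By density we may work with matrices of a fixed size, provided that the
constants depend only on $p$. For matrix functions, $\|\cdot\|_b$ is the
norm of $L^b(S_b)$. We write $|A|^2=A^*A$ and denote a block column by
$\col(A_i)$, so that $\|\col(A_i)\|_{S_p}^2=\|\sum|A_i|^2\|_{S_{p/2}}$.
The function $A\mapsto\tr A^{p/2}$ is superadditive on positive matrices
\cite{McC}. Hence
\begin{equation}\label{eq:super}
 \sum_i\|A_i\|_{S_p}^p\le\|\col(A_i)\|_{S_p}^p .
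\end{equation}
Let $\sE_k$ denote averaging over the intervals of $\D_k$.

\begin{lemma}[Summation of positive matrices]\label{lem:sum}
Let $1<b<\infty$ and $\lambda>1$. For $4\le k\le n$, let $x_k=\sE_kx_k$ be
a positive semidefinite matrix function on $I_0$. If
$\|\sE_jx_k\|_b\le\lambda^{-2(k-j)}\beta_k$ for $4\le j\le k$, then
$\|\sum_kx_k\|_b\le C_{b,\lambda}\|(\beta_k)\|_{\ell^b}$.
\end{lemma}

\begin{proof}
Let $\nu$ be conjugate to $b$. Let $g\ge0$ satisfy $\|g\|_\nu=1$, and put
$g_k=\sE_kg$ and $h_4=g_4$. For $k>4$ we construct self-adjoint
$h_k=\sE_kh_k$ such that
\begin{equation}\label{eq:hk}
 g_k\le\lambda g_{k-1}+h_k,\qquad
 \|h_k\|_\nu^\nu\lesssim\|g_k\|_\nu^\nu-\|g_{k-1}\|_\nu^\nu .
\end{equation}
Let $A,A'$ be the values of $g_k$ on the two halves of an interval of
$\D_{k-1}$, and put
\[
 B=\tfrac12(A+A'),\qquad
 \mathcal E(A,A')=\tfrac12\tr A^\nu+\tfrac12\tr A'^\nu-\tr B^\nu .
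\]
If $\nu\ge2$, take $h_k=g_k-g_{k-1}$. The Clarkson--McCarthy inequality
\cite{McC} states that $\tr|A-B|^\nu\le\mathcal E(A,A')$, which gives
\eqref{eq:hk}.

If $1<\nu<2$, take $h_k=(g_k-\lambda g_{k-1})_+$. We need
$\tr(A-\lambda B)_+^\nu\lesssim\mathcal E(A,A')$. For scalars this follows
from homogeneity, compactness, and strict convexity, and so it holds for
diagonal matrices. In general, choose a basis in which $A-\lambda B$ is
diagonal, and replace $A,A'$ by their diagonal parts. The left side does
not change. By Chen and Tropp \cite{CT}, $\mathcal E$ is jointly convex
on pairs of positive semidefinite matrices when $1\le\nu\le2$. Taking
diagonal parts is an average of unitary conjugations, so it does not
increase $\mathcal E$. This proves \eqref{eq:hk}.

It follows that $\sum_k\|h_k\|_\nu^\nu\lesssim1$ and
$g_k\le\sum_{j\le k}\lambda^{k-j}h_j$. Since $x_k\ge0$,
\[
 \sum_k\int_{I_0}\tr(x_kg)
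 \le\sum_{j\le k}\lambda^{k-j}\int_{I_0}\tr\big((\sE_jx_k)h_j\big)
 \le\sum_{j\le k}\lambda^{-(k-j)}\beta_k\|h_j\|_\nu .
\]
The last sum is $O(\|(\beta_k)\|_{\ell^b})$, and duality completes the proof.
\end{proof}

In the next two lemmas, $0<\theta\le1$ is fixed, and the constants do not
depend on it. For $k\ge4$, take $\sigma=\theta2^{-k}$ in the definitions of
$\gamma_r$ and $\rho_r$, and put
\[
 \alpha_k=\big\|\col\big(\gamma_r(\partial_rF)(\rho\chi)\big)_r\big\|_p .
\]

\begin{lemma}[Gradient estimate]\label{lem:gradient}
We have $\sum_{k\ge4}\alpha_k^p\lesssim\|F\|_p^p$.
\end{lemma}

\begin{proof}
Fix a finite set of primes. Extend the definition of $\alpha_k$ to all
integrable matrix functions on the corresponding torus by applying
$\partial/\partial z_r$ to the Poisson extension. By complex interpolation
it suffices to treat the exponents $\infty$ and $2$.

The functions $b_r=(\chi_r-z_r)/(1-\overline{z_r}\chi_r)$ are orthonormal
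under $\E_z$, and differentiating the Poisson kernel gives
$(1-|z_r|^2)\partial_rF(z)=\E_z(F\overline{b_r})$. Bessel's inequality,
applied to $Fv$ for each vector $v$, yields
$\sum_r(1-|z_r|^2)^2|\partial_rF(z)|^2\le\|F\|_\infty^2$. Since
$\gamma_r\lesssim1-\rho_r^2$, this is the estimate at $\infty$.

At $2$, Parseval's identity reduces the claim to a bound for each
character $\prod_r\chi_r^{n_r}$, $n_r\in\mathbb Z$. Put
$\Delta_k=\sum_r|n_r|(1-\rho_r(\theta2^{-k}))$, which is nonincreasing in
$k$. By \eqref{eq:rho}, the value of $\alpha_k$ for this character is at
most a constant times
\[
 \sum_r|n_r|\gamma_r\cdot\prod_r\rho_r^{|n_r|}
 \lesssim(\Delta_k-\Delta_{k+1})e^{-\Delta_k}
 \le\int_{\Delta_{k+1}}^{\Delta_k}e^{-x}\dd x .
\]
These integrals have sum at most one, and so do their squares.
\end{proof}

\begin{lemma}[Decay of columns]\label{lem:column}
Let $|\tau|\le1/2$ and $\delta=\delta(2,p)$. For $J\in\D$ put
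\[
 s_J=\tfrac12+\theta|J|+i(t_J+\tau|J|),\qquad D_J=D_J(\theta,\tau)=\theta|J|f'(s_J),
\]
and let $x_k=\sum_{J\in\D_k}|D_J|^2\one_J$. Then
$\|\sE_jx_k\|_{p/2}\lesssim\theta^{-1}2^{-2\delta(k-j)}\alpha_k^2$ for $4\le j\le k$.
\end{lemma}

\begin{proof}
Here $J$ runs over $\D_k$, and $\sigma=\theta2^{-k}$. For $I\in\D_j$ put
$M_I=\|\col(G_{s_J})_{J\subset I}\|_p$. By \eqref{eq:super}, \eqref{eq:G},
and Lemma~\ref{lem:sampling},
\begin{equation}\label{eq:MI}
 \sum_{I\in\D_j}M_I^p\le\|\col(G_{s_J})_{J\in\D_k}\|_p^p\lesssim\alpha_k^p .
\end{equation}

Fix $I$ and $\omega\in\partial B_I$. Let $H_J$ be obtained from $G_{s_J}$
by substituting $z_r=r^{-\omega}/\rho_r$ at the primes small for $I$.
These numbers have modulus at most $\frac{10}92^{-1/4}<0.94$, and they are
$O(r^{-1/2})$. By \eqref{eq:mertens}, \eqref{eq:corr}, and \eqref{eq:rho},
their squared moduli sum to at most $-\log|I|+O(1)$. Thus
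\eqref{eq:point} gives
\[
 M:=\|\col(H_J)_{J\subset I}\|_p\lesssim|I|^{-1/p}M_I .
\]
Put $N=2^{k-j}$, $R=2|I|/\sigma=2N/\theta$, and
$H(a)=N^{-1/2}\col(H_J(ay(s_J)))_{J\subset I}$, where $|a|\le2$.

Applying \eqref{eq:twist} with $b=2$ to $H_Jv$ for each vector $v$ gives
$|H_J(ay(s_J))|^2\le CR^{|a|^2}\E|H_J|^2$ in the operator order. Hence
\[
 \|H(a)\|_{S_p}^2\lesssim N^{-1}R^{|a|^2}\Big\|\E\sum_{J\subset I}|H_J|^2\Big\|_{S_{p/2}}
 \lesssim\theta^{-1}R^{|a|^2-1}M^2 .
\]
Convexity, \eqref{eq:twist} with $b=p$, and \eqref{eq:super} give
\[
 \|H(a)\|_{S_p}^p\le N^{-1}\sum_{J\subset I}\|H_J(ay(s_J))\|_{S_p}^p
 \lesssim\theta^{-1}R^{|a|^2-1}M^p .
\]
By Lemma~\ref{lem:radii}, $\|H(1)\|_{S_p}\lesssim\theta^{-1/2}N^{-\delta}M$.

By \eqref{eq:chain} and Cauchy's formula, $D_J$ is the mean over
$\omega\in\partial B_I$ of $H_J(y(s_J))$ times a uniformly bounded scalar. Therefore
\[
 N^{-1/2}\|\col(D_J)_{J\subset I}\|_{S_p}\lesssim\theta^{-1/2}N^{-\delta}|I|^{-1/p}M_I .
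\]
The square of the left side is the $S_{p/2}$-norm of $\sE_jx_k$ on $I$.
Raise to the power $p$, multiply by $|I|$, and sum using \eqref{eq:MI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(c)]
The three lemmas, with $b=p/2$ and $\lambda=2^\delta$, give
\begin{equation}\label{eq:square}
 \big\|\col\big(D_J(\theta,\tau)\one_J\big)_{|J|\ge2^{-n}}\big\|_p\lesssim\theta^{-1/2}\|F\|_p ,
\end{equation}
uniformly in $n$, $\theta$, and $\tau$.

Let $\varphi(t)=f(\frac12+it)$ on $I_0$, and let $\Psi$ be a primitive of
$f$. For $J\in\D_k$ put $h=|J|$ and $c=\frac12+it_J$. On the two halves of
$J$, the difference $\sE_{k+1}\varphi-\sE_k\varphi$ equals $\mp d_J$, where
\[
 ih\,d_J=\Psi(c+ih/2)+\Psi(c-ih/2)-2\Psi(c).
\]
For $\beta\in\{-\frac12,0,\frac12\}$, Taylor's formula at $c+h$ gives
\[
 \Psi(c+i\beta h)=\Psi(c+h)-h(1-i\beta)f(c+h)
 +h(1-i\beta)^2\int_0^1D_J\big(\theta,(1-\theta)\beta\big)\dd\theta .
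\]
The first two terms cancel in $d_J$. Since $\theta^{-1/2}$ is integrable,
Minkowski's inequality and \eqref{eq:square} give
$\|(\sum_Jd_J^*d_J\one_J)^{1/2}\|_p\lesssim\|F\|_p$. Applying this to the
transpose of $f$ gives the same bound with $d_Jd_J^*$.

The Burkholder--Gundy inequality of Pisier and Xu \cite{PX} states that,
for $2\le p<\infty$, the $L^p(S_p)$-norm of a finite martingale is at most
$C_p$ times the larger of the norms of its column and row square
functions. Hence $\|\sE_n\varphi-\sE_4\varphi\|_p\lesssim\|F\|_p$.

Finally, \eqref{eq:point} gives
$\|f(\frac12+\sigma+it)\|\le\zeta(1+2\sigma)^{1/p}\|F\|_p$, which is
integrable over $0<\sigma\le1$. Cauchy's theorem on a rectangle with side
$\frac12+iI_0$ shows that $\|\sE_4\varphi\|_p\lesssim\|F\|_p$. Letting
$n\to\infty$ completes the proof.
\end{proof}

\section{Classical spaces and boundary values}\label{sec:consequences}

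For the classical coefficient spaces, the preceding results leave no exponent undecided.

\begin{corollary}[Sharp range for classical spaces]\label{cor:classical}
Let $X$ be $\ell^u$, $L^u[0,1]$, or $S_u$, where $1\le u\le\infty$, and let
$0<p<\infty$. Then $\LEP_p(X)$ holds if and only if $p>\max(2,u)$ or $p=u\ge2$.
\end{corollary}

\begin{proof}
In each case $q_X=\max(2,u)$; for $S_u$ see \cite{TJ}. By
Theorem~\ref{thm:main}, only $p=q_X$ remains. If $u\le2$, apply
Theorem~\ref{thm:critical}(a). If $p=u>2$, apply
Theorem~\ref{thm:critical}(c) for $S_p$, and Fubini's theorem with
$\LEP_p(\C)$ for the other two spaces.
\end{proof}

The variation estimate also produces boundary values without any
Radon--Nikod\'ym assumption on $X$. We state this for the larger class of
series studied by Defant and P\'erez \cite{DP}.

\begin{corollary}[Limits on the critical line]
Let $q_X<p<\infty$, and let $f$ be an $X$-valued Dirichlet series whose
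translates $f(\cdot+\epsilon)$, $\epsilon>0$, form a bounded subset of
$\HD^p(X)$. Then $Vf\in L^p_{\mathrm{loc}}(\R)$. In particular,
$f(\sigma+it)$ converges in norm as $\sigma\downarrow\frac12$ for almost every $t$.
\end{corollary}

\begin{proof}
By \eqref{eq:point}, convergence in $\HD^p(X)$ implies locally uniform
convergence in $\Ree s>\frac12$. Fatou's lemma therefore extends
$\VAR_p(X)$ to each translate. Their radial variations increase to $Vf$ as
$\epsilon\downarrow0$, and a curve of finite length in $X$ has an endpoint.
\end{proof}

\section*{Principal notation}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Notation}&\textbf{Meaning}&\textbf{Location}\\
\midrule
$\LEP_p(X)$, $\VAR_p(X)$&Embedding and variation inequalities&\S1\\
$q_X$, $Vf$&Cotype index, radial variation&\S1.2\\
$K(z)$, $\E_z$&Evaluation constant, Poisson mean&\S2.1\\
$\D_j$, $B_I$, $v_I$&Dyadic intervals, their discs and central points&\S2.2\\
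$e_I$, $w_I$, $W_j$&Euler weights and their total mass&\eqref{eq:weights}\\
$\gamma_r$, $\rho_r$, $G_s$, $y(s)$&Factors in the chain rule&\S2.3\\
$A_I$&Norm with the small primes frozen&\eqref{eq:AI}\\
$\Omega_J$&Oscillation of $f$ above $J$&\S6.1\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
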